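\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\wt}{wt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Principal Minors and Populations]
{Principal Minors and Populations of Solutions of the Bethe Ansatz Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukhin and Varchenko proved that a population of solutions of the XXX Bethe
ansatz equations of a simple Lie algebra is the flag variety of the Langlands
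dual algebra, and that fixing the degrees cuts out the Bruhat cells. We give a
short proof which uses no gauge transformations. The isomorphism is given by
principal minors. All its properties follow from the fact that it takes the
standard projective lines of the flag variety to the lines of the reproduction
procedure.
\end{abstract}

\maketitle

\section{Introduction}

The Bethe ansatz looks for eigenvectors of a quantum integrable model by
solving a system of algebraic equations. For the XXX equations of a simple Lie
algebra $\g$ of rank $r$, a solution is recorded as an $r$-tuple of
polynomials. Any one of these polynomials can be moved in a pencil so that
almost all the resulting tuples are again solutions. This move is called
reproduction. The tuples obtained by iterating it form a population.

The main theorem of Mukhin and Varchenko \cite{MV4} identifies a population
with the flag variety of the Langlands dual algebra ${}^t\g$, and its parts of
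fixed degrees with Bruhat cells. Their proof attaches to each tuple a
difference operator, the discrete Miura oper. A Riccati equation turns
reproduction into a gauge transformation. They then construct a rational
fundamental solution, match marked opers with horizontal sections of a flag
bundle, and compare parametrizations of the cells by passing to limits.

\medskip

In this paper we write down the map from the flag variety to the population
directly. We solve one recursion on one arithmetic progression, where a
solution $u(x)$ exists for trivial reasons. To a group element $g$ we assign
the principal minors of $g\,u(x)$, multiplied by the polynomials of the initial
tuple. A $2\times2$ determinant identity shows that moving $g$ by a minimal
parabolic subgroup is the same as reproduction. Any two flags are joined by a
chain of such moves. So polynomiality, the degrees, injectivity and injectivity
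of the differential can each be checked along a single projective line.

The rational fundamental solution, which is an ingredient of the proof in
\cite{MV4}, becomes a corollary. Gauge classes of opers are not needed and are
not discussed. We assume only textbook facts on algebraic groups and varieties.

\medskip

In type $A$ the theorem goes back to \cite{MV1}. Its analog for the Gaudin
model is proved with differential opers in \cite{F,MV3}. The two elementary
lemmas of Section \ref{pop} are due to Mukhin and Varchenko
\cite{MV1,MV2,MV4}, and we include their proofs. Our recursion is the
difference equation of \cite[Section 4]{MV4}, written for the inverse matrix.

The determinant identity is a case of an identity of Fomin and Zelevinsky
\cite[Theorem 1.17]{FZ}. Its use to produce Wronskian relations, as in
Proposition \ref{wronskian}, is also known. It underlies the $\Psi$-system of
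\cite{MRV}, the extended $Q$-systems of \cite{ESV}, the $(G,q)$-Wronskians of
\cite{KZ} and the bands of \cite{FL}. Of these, \cite{ESV,KZ} are the closest
to our construction. For Wronskian maps on the flag variety in the
differential type $A$ case see \cite{SV,GS}. The Miura structures on a
$q$-oper which is gauge equivalent to a constant are described by flags in
\cite{FKSZ,Z}. Our contribution is the short passage from the Wronskian
relation to the theorem on populations.

\medskip

Section \ref{pop} defines populations. In Section \ref{minors} we construct the
minors and show that they are polynomials. The main result is Theorem
\ref{main}, which is stated and proved in Section \ref{flags}. In Section
\ref{consequences} we deduce two further results of \cite{MV4}: the rationality
of solutions of the Miura difference equation, and the description of the
connected components of the set of Bethe solutions. The second requires that
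populations do not move in continuous families, and we prove that as well.

\section{Populations of Bethe Tuples}\label{pop}

\subsection{Initial data}
Let $\g$ be a complex simple Lie algebra with simple roots $\al_1,\dots,\al_r$
and Cartan matrix $a_{ij}=\langle\al_j,\al_i^\vee\rangle$. Let $W$ be its Weyl
group, with simple reflections $s_i$, length function $l$ and longest element
$w_0$. The shifted action is $w\cdot\la=w(\la+\rho)-\rho$, where
$\langle\rho,\al_i^\vee\rangle=1$ for all $i$.

Fix $h\in\C\setminus\{0\}$, numbers $z_1,\dots,z_n\in\C$ and dominant integral
weights $\La_1,\dots,\La_n$. Fix {\it symmetric parameters}, that is, complex
numbers $b_{ij}$, $i\ne j$, with $b_{ij}+b_{ji}=h$. Put
\[
T_i(x)=\prod_{s=1}^n\ \prod_{p=0}^{\langle\La_s,\al_i^\vee\rangle-1}
\bigl(x-z_s+\langle\La_s,\al_i^\vee\rangle h/2-ph\bigr).
\]
We will use only that $T_i$ is a non-zero polynomial of degree
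$\sum_s\langle\La_s,\al_i^\vee\rangle$.

\subsection{The Bethe ansatz equations}
A {\it tuple} is a point $\bs y=(y_1,\dots,y_r)$ of $\bP(\C[x])^r$. We choose
non-zero polynomials representing it and set
\[
Q_i(x)=Q_i[\bs y](x)=T_i(x)\prod_{j\ne i}y_j(x+b_{ij})^{-a_{ij}},
\qquad
\wt\bs y=\sum_{s}\La_s-\sum_j(\deg y_j)\,\al_j .
\]
The {\it weight} $\wt\bs y$ is called the weight at infinity in \cite{MV4}. It
determines the degrees, and
\begin{equation}\label{deg}
\langle\wt\bs y,\al_i^\vee\rangle=\deg Q_i-2\deg y_i .
\end{equation}

A tuple is {\it generic} if each $y_i(x)$ has simple roots and is coprime to
$y_i(x+h)$ and to $Q_i(x)$. The Bethe ansatz equations with index $i$ are
\[
\frac{Q_i(t)}{Q_i(t-h)}\ \prod_{t'\ne t}\frac{t-t'-h}{t-t'+h}=1 ,
\]
one for each root $t$ of $y_i$, the product being over the other roots of
$y_i$. For a generic tuple they are equivalent to
\begin{equation}\label{BAE}
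Q_i(t)\,y_i(t-h)+Q_i(t-h)\,y_i(t+h)=0\qquad\text{whenever }y_i(t)=0 .
\end{equation}
A generic tuple satisfying \eqref{BAE} for all $i$ is a {\it Bethe tuple}. The
ordered roots of its polynomials form a {\it Bethe solution}.

\subsection{Reproduction}
Put $\Wr(f,\tilde f)=f(x+h)\tilde f(x)-f(x)\tilde f(x+h)$ and
\[
U_i(\bs y)=\{f\in\C[x]\ |\ \Wr(y_i,f)\in\C\, Q_i[\bs y]\}.
\]
A periodic rational function is constant, so $\Wr(y_i,f)=0$ only for
$f\in\C y_i$. Hence $\dim U_i(\bs y)\le2$, with equality if and only if
\begin{equation}\label{wr}
\Wr(y_i,\tilde y_i)=Q_i
\end{equation}
has a polynomial solution $\tilde y_i$. In that case $\bs y$ is {\it fertile in
direction $i$}, and we have the {\it reproduction line}
\[
L_i(\bs y)=\{(y_1,\dots,y_{i-1},f,y_{i+1},\dots,y_r)\ |\ f\in U_i(\bs y),\
f\ne0\}\ \cong\ \bP^1 .
\]
Since $Q_i$ does not involve $y_i$, we have $L_i(\bs y')=L_i(\bs y)$ for all
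$\bs y'\in L_i(\bs y)$.

The {\it population} originated at a Bethe tuple $\bs y$ is the set of tuples
joined to $\bs y$ by finite chains of reproduction lines. Two populations are
either equal or disjoint.

\begin{lemma}\label{degrees}
A reproduction line in direction $i$ has a unique point at which the degree of
the $i$-th polynomial is minimal. If this {\em lowest point} has weight $\mu$,
then all the other points have weight $s_i\cdot\mu$. The lowest point is the
only point $\bs y$ of the line with $\langle\wt\bs y+\rho,\al_i^\vee\rangle>0$.
\end{lemma}

\begin{proof}
The plane $U_i$ has a basis of monic polynomials of degrees $d<\tilde d$. Their
Wronskian has leading term $h(d-\tilde d)x^{d+\tilde d-1}$, so
$\deg Q_i=d+\tilde d-1$. By \eqref{deg},
$\langle\mu+\rho,\al_i^\vee\rangle=\tilde d-d>0$. The other points have weight
$\mu-(\tilde d-d)\al_i=s_i\cdot\mu$, and for them the pairing is $d-\tilde d$.
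\end{proof}

\begin{lemma}\label{reproduction}
{\rm(i)} A generic tuple satisfies \eqref{BAE} with index $i$ if and only if it
is fertile in direction $i$.

{\rm(ii)} Let $\bs y$ be a Bethe tuple and $\tilde y_i$ a polynomial solution
of \eqref{wr}. For all but finitely many $c\in\C$, replacing $y_i$ by
$f=y_i+c\tilde y_i$ gives a Bethe tuple.
\end{lemma}

\begin{proof}
(i) Let $t$ be a root of $y_i$. Equation \eqref{wr} gives
$Q_i(t)=y_i(t+h)\tilde y_i(t)$ and $Q_i(t-h)=-y_i(t-h)\tilde y_i(t)$, hence
\eqref{BAE}. Conversely, the function
\begin{equation}\label{R}
R_i(x)=\frac{Q_i(x)}{y_i(x)\,y_i(x+h)}
\end{equation}
has only simple poles, and \eqref{BAE} says that its residues at $t$ and $t-h$
are opposite numbers $c_t$ and $-c_t$. Therefore
$R_i(x)=\sigma(x)-\sigma(x+h)$, where $\sigma$ is the sum of $\sum_tc_t/(x-t)$
and a polynomial. Take $\tilde y_i=y_i\sigma$.

(ii) By \eqref{wr} and genericity, $y_i$ and $\tilde y_i$ are coprime. So a
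given point is a root of $f$ for at most one $c$. Discard the finitely many $c$
for which $f$ vanishes at a root of the non-zero polynomial
$Q_i\cdot(y_i'\tilde y_i-y_i\tilde y_i')$, or at a point $t+b_{ji}$ with
$j\ne i$ and $y_j(t)=0$. We have
\[
\Wr(f,\tilde y_i)=Q_i,\qquad
f'\tilde y_i-f\tilde y_i'=y_i'\tilde y_i-y_i\tilde y_i' .
\]
Hence the new tuple is generic, and by (i) it satisfies the equations with
index $i$.

The equations with index $j\ne i$ do not change if $a_{ij}=0$. Let $a_{ij}<0$,
$y_j(t)=0$ and $s=t+b_{ji}$. Then $\Wr(y_i,f)=cQ_i$ vanishes at $t-b_{ij}=s-h$.
Also $y_i(s)\ne0$, because $Q_j(t)\ne0$. Thus $f(s)=\kappa y_i(s)$ and
$f(s-h)=\kappa y_i(s-h)$ for some $\kappa\in\C$. Replacing $y_i$ by $f$
multiplies both $Q_j(t)$ and $Q_j(t-h)$ by $\kappa^{-a_{ji}}$, which preserves
the equation at $t$.
\end{proof}

\subsection{Normalization of the parameters}
From now on we assume that
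\begin{equation}\label{special}
b_{ij}=0\quad\text{for }j<i,\qquad b_{ij}=h\quad\text{for }j>i .
\end{equation}
As observed in \cite{MV4}, this loses no generality. Indeed, replace $y_i(x)$,
$T_i(x)$, $b_{ij}$ by $y_i(x+d_i)$, $T_i(x+d_i)$, $b_{ij}+d_i-d_j$. Then
$Q_i(x)$ becomes $Q_i(x+d_i)$, so Bethe tuples, reproduction lines and weights
are preserved. Only the $b_{ij}$ with $a_{ij}\ne0$ matter. By symmetry,
\eqref{special} prescribes one difference $d_i-d_j$ for each edge of the Dynkin
diagram. Such $d_i$ exist because the diagram is a tree.

\section{Principal Minors}\label{minors}

\subsection{An identity in $G$}
Let $G$ be the simply connected group with Lie algebra ${}^t\g$. Its Chevalley
generators $E_i,F_i,H_i$ satisfy $[H_j,E_i]=a_{ij}E_i$, and its Weyl group is
$W$. Let $B_\pm$ be the standard Borel subgroups and $N_\pm$ their unipotent
radicals.

Let $V_i$ be the fundamental representation of $G$ with highest weight
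$\omega_i$ and highest weight vector $v_i$. Let $v_i^*$ be the covector which
equals $1$ on $v_i$ and vanishes on the other weight spaces. We write covectors
as rows, so the {\it principal minors} of $g\in G$ are the numbers
$v_i^*gv_i$. We have
\begin{equation}\label{action}
e^{cF_i}v_j=v_j+\delta_{ij}\,c\,F_jv_j,\qquad
v_j^*e^{cE_i}=v_j^*+\delta_{ij}\,c\,v_j^*E_j .
\end{equation}
Exterior squares are paired by
$\langle\xi\wedge\eta,v\wedge v'\rangle=(\xi v)(\eta v')-(\xi v')(\eta v)$.

\begin{lemma}[\cite{FZ}]\label{identity}
For all $g\in G$,
\[
\langle v_i^*\wedge v_i^*E_i,\ g\,(v_i\wedge F_iv_i)\rangle
=\prod_{j\ne i}(v_j^*gv_j)^{-a_{ij}} .
\]
\end{lemma}

\begin{proof}
The vector $v_i\wedge F_iv_i$ is killed by all $E_j$ and has weight
$-\sum_{j\ne i}a_{ij}\omega_j$. The covector $v_i^*\wedge v_i^*E_i$ is killed
by all $F_j$. So both sides are left $N_-$-invariant and transform by the same
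character under right multiplication by $B_+$. Both equal $1$ at $g=1$, and
$N_-B_+$ is dense in $G$.
\end{proof}

\subsection{Minors associated to a Bethe tuple}
Fix a Bethe tuple $\bs y$ and a progression $\Gamma=x_0+h\Z$ which contains no
root of $y_1\cdots y_r$. With $R_i$ given by \eqref{R}, define
$u:\Gamma\to N_-$ by
\begin{equation}\label{recursion}
u(x_0)=1,\qquad u(x+h)=u(x)\,e^{-R_r(x)F_r}\cdots e^{-R_1(x)F_1}.
\end{equation}
For $g\in G$ define functions on $\Gamma$ by
\begin{equation}\label{def}
\Psi_i(x)=y_i(x)\,u(x)v_i,\qquad
y_i^g=v_i^*\,g\,\Psi_i,\qquad \tilde y_i^g=v_i^*E_i\,g\,\Psi_i ,
\end{equation}
and put $\bs y^g=(y_1^g,\dots,y_r^g)$. For $g=1$ this is the restriction of
$\bs y$ to $\Gamma$. Multiplying $g$ on the left by an element of $B_-$
multiplies each $y_i^g$ by a non-zero constant. By \eqref{special}, the
expression $Q_i[\bs y^g]$ makes sense on $\Gamma$.

\begin{proposition}[cf.\ \cite{MRV,ESV,KZ}]\label{wronskian}
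For all $g\in G$ and all $i$, we have on $\Gamma$
\begin{equation}\label{key}
\Wr(y_i^g,\tilde y_i^g)=Q_i[\bs y^g].
\end{equation}
\end{proposition}

\begin{proof}
Fix $x\in\Gamma$ and put $m=u(x)\,e^{-R_r(x)F_r}\cdots e^{-R_{i+1}(x)F_{i+1}}$.
By \eqref{action},
\begin{gather*}
u(x)v_j=mv_j\quad(j\le i),\qquad u(x+h)v_j=mv_j\quad(j>i),\\
u(x+h)v_i=m\,(v_i-R_i(x)F_iv_i).
\end{gather*}
Hence
\[
\Psi_i(x+h)\wedge\Psi_i(x)=Q_i[\bs y](x)\ m\,(v_i\wedge F_iv_i),
\qquad
v_j^*gmv_j=\frac{y_j^g(x+b_{ij})}{y_j(x+b_{ij})}\quad(j\ne i).
\]
Apply $g$ to the first equality, pair with $v_i^*\wedge v_i^*E_i$, and use
Lemma \ref{identity} for the element $gm$.
\end{proof}

\begin{proposition}\label{polynomial}
Each $\Psi_i$ is the restriction to $\Gamma$ of a $V_i$-valued polynomial.
\end{proposition}

\begin{proof}
Let $S$ be the set of $g\in G$ such that the functions $y_1^g,\dots,y_r^g$ have
no zeros on $\Gamma$ and extend to polynomials forming a Bethe tuple. Then
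$1\in S$ and $B_-S=S$.

Let $g\in S$. By Lemma \ref{reproduction}(i), some polynomial $f$ satisfies
$\Wr(y_i^g,f)=Q_i[\bs y^g]$. By \eqref{key}, the function
$(\tilde y_i^g-f)/y_i^g$ on $\Gamma$ is $h$-periodic, that is, constant. So
$\tilde y_i^g$ extends to a polynomial solution of the same equation. By
\eqref{action}, passing from $g$ to $e^{cE_i}g$ replaces $y_i^g$ by
$y_i^g+c\tilde y_i^g$ and keeps the other $y_j^g$. Only countably many $c$
produce a zero on $\Gamma$. By Lemma \ref{reproduction}(ii), $e^{cE_i}g\in S$
for all but countably many $c$.

The Zariski closure of $S$ is therefore stable under left multiplication by
$B_-$ and by all $e^{cE_i}$, so it equals $G$. Since $V_i$ is irreducible, the
covectors $v_i^*g$, $g\in S$, span $V_i^*$. Each of them takes $\Psi_i$ to a
polynomial.
\end{proof}

From now on $\Psi_i$, $y_i^g$, $\tilde y_i^g$ denote the polynomial extensions.
Their degrees are bounded independently of $g$, and \eqref{key} is an identity
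of polynomials for every $g\in G$.

\section{Populations and Flag Varieties}\label{flags}

\subsection{Lines and Bruhat cells}
We realize the flag variety as $\F=B_-\backslash G$. Inversion identifies it
with $G/B_-$. Let $G_i=B_-\sqcup B_-s_iB_-$ be the $i$-th minimal parabolic
subgroup. The {\it line in direction $i$} through $p=B_-g$ is
$\ell_i(p)=\{B_-kg\ |\ k\in G_i\}$. We use three standard facts, see \cite{S}.

\begin{enumerate}
\item[(F1)] The subgroups $G_i$ generate $G$. Thus any two points of $\F$ are
joined by a finite chain of lines.

\item[(F2)] For $k\in G_i$ we have $v_j^*k\in\C^\times v_j^*$ if $j\ne i$, and
$v_i^*k=c_1v_i^*+c_2v_i^*E_i$ for some $c_1,c_2\in\C$. The map
$B_-k\mapsto(c_1:c_2)$ is an isomorphism $B_-\backslash G_i\to\bP^1$.

\item[(F3)] Given $p_0=B_-g_0$, the {\it Bruhat cells centered at $p_0$} are
the sets $C_w=B_-\backslash B_-wB_-g_0$, $w\in W$. They partition $\F$, and
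$C_w\cong\C^{l(w)}$. If $l(s_iw)>l(w)$, then $B_-s_iB_-wB_-=B_-s_iwB_-$, that
is,
\[
C_{s_iw}=\bigcup_{p\in C_w}\bigl(\ell_i(p)\setminus\{p\}\bigr).
\]
\end{enumerate}

\subsection{The main theorem}
Let $P$ be the population originated at the Bethe tuple $\bs y$.

\begin{theorem}\label{main}
{\rm(i)} The population $P$ is a projective variety, and
\[
\phi:\F\to P,\qquad B_-g\mapsto\bs y^g,
\]
is an isomorphism of algebraic varieties. Every tuple of $P$ is fertile in all
directions.

{\rm(ii)} There is exactly one point $p_0\in\F$ such that the weight $\la$ of
$\phi(p_0)$ is dominant. For every $w\in W$, the map $\phi$ takes the Bruhat
cell $C_w$ centered at $p_0$ isomorphically onto
\[
P_w=\{\bs y'\in P\ |\ \wt\bs y'=w\cdot\la\}.
\]
\end{theorem}

We call $\la$ the {\it dominant weight of $P$}. If $\wt\bs y$ is itself
dominant, then $p_0=B_-$, and in terms of $G/B_-$ the set $P_w$ corresponds to
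the cell $B_-w^{-1}B_-/B_-$. This is the form of the statement in
\cite[Section 6]{MV4}.

\subsection{Proof of Theorem \ref{main}}
${}$

\smallskip\noindent
{\it Step 1: $\phi$ is a morphism with image $P$.}
Let $p=B_-g$, and suppose that all the polynomials $y_j^g$ are non-zero. Then
$Q_i[\bs y^g]\ne0$, and \eqref{key} shows that $y_i^g,\tilde y_i^g$ is a basis
of $U_i(\bs y^g)$. For $k\in G_i$, fact (F2) gives
\begin{equation}\label{line}
\bs y^{kg}=(y_1^g,\ \dots,\ c_1y_i^g+c_2\tilde y_i^g,\ \dots,\ y_r^g)
\end{equation}
up to non-zero scalars, where $c_1,c_2$ depend only on $k$. So all the
polynomials $y_j^{kg}$ are non-zero, and
\begin{equation}\label{lines}
\phi\ \text{ maps }\ \ell_i(p)\ \text{ isomorphically onto }\ L_i(\phi(p)).
\end{equation}
Our supposition holds for $g=1$, hence for all $g$ by (F1). Thus $\phi$ is a
morphism from $\F$ to a product of finite-dimensional projective spaces. By
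\eqref{lines}, every tuple of the image is fertile in all directions, and its
reproduction lines lie in the image. By (F1), every tuple of the image is
joined to $\bs y$ by a chain of reproduction lines. So the image is $P$.

\smallskip\noindent
{\it Step 2: the weights.}
Choose $p_0$ so that the sum of the degrees of the polynomials in $\phi(p_0)$
is minimal. Then $\phi(p_0)$ is the lowest point of each of its reproduction
lines, so its weight $\la$ is dominant by Lemma \ref{degrees}.

We show by induction on length that $\phi(C_w)\subset P_w$. This holds for
$C_1=\{p_0\}$. Suppose that it holds for $w$, and let $l(s_iw)>l(w)$. Then
$w^{-1}\al_i$ is a positive root, so $\langle w(\la+\rho),\al_i^\vee\rangle>0$.
By Lemma \ref{degrees}, for $p\in C_w$ the tuple $\phi(p)$ is the lowest point
of $L_i(\phi(p))$, and the other points of that line have weight
$s_iw\cdot\la$. By (F3) and \eqref{lines}, $\phi(C_{s_iw})\subset P_{s_iw}$.

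The weights $w\cdot\la$ are distinct, and only $\la$ among them is dominant.
Hence $\phi^{-1}(P_w)=C_w$, and $p_0$ is the only point with dominant weight.

\smallskip\noindent
{\it Step 3: $\phi$ is injective.}
By Step 2 it suffices to check this on each cell. The cell $C_1$ is a point.
Suppose that $\phi$ is injective on $C_w$ and $l(s_iw)>l(w)$. Let
$q,q'\in C_{s_iw}$ have the same image. By (F3), $q\in\ell_i(p)$ and
$q'\in\ell_i(p')$ for some $p,p'\in C_w$. Both $\phi(p)$ and $\phi(p')$ are the
lowest point of $L_i(\phi(q))$, so $p=p'$. Now $q=q'$ by \eqref{lines}.

\smallskip\noindent
{\it Step 4: $d\phi$ is injective.}
By Step 3 and the constant rank theorem, $d\phi$ is injective at any point
where its rank is maximal. By (F1) it remains to prove the following: if
$p=B_-g$ and $q=B_-kg$ with $k\in G_i$, and $d\phi$ is injective at $q$, then
it is injective at $p$.

Put $\ell=\ell_i(p)$. Every tangent vector at $p$ is the value $X_p$ of the
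vector field generated by the right action of some $X\in{}^t\g$. The vector
$X_p$ is tangent to $\ell$ if and only if
$\operatorname{Ad}(g)X\in\operatorname{Lie}G_i$. This condition does not change
when $g$ is replaced by $kg$. So $X_p$ is tangent to $\ell$ if and only if
$X_q$ is.

Assume that $d\phi(X_p)=0$. Let $\delta$ denote the derivative along the curve
$ge^{\varepsilon X}$ at $\varepsilon=0$. The assumption means that
$\delta y_j^g\in\C y_j^g$ for all $j$. Applying $\delta$ to \eqref{key}, we get
\[
\Wr(y_i^g,\delta\tilde y_i^g)
=\delta Q_i[\bs y^g]-\Wr(\delta y_i^g,\tilde y_i^g)\ \in\ \C\,Q_i[\bs y^g].
\]
Thus $\delta\tilde y_i^g$, as well as $\delta y_i^g$, lies in $U_i(\bs y^g)$.
Applying $\delta$ to \eqref{line}, we see that $d\phi(X_q)$ is tangent to the
line $\phi(\ell)$. By \eqref{lines} and the injectivity of $d\phi$ at $q$, the
vector $X_q$ is tangent to $\ell$. Then $X_p$ is tangent to $\ell$, and
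\eqref{lines} gives $X_p=0$.

\smallskip
An injective morphism from a projective variety whose differential is
everywhere injective is an isomorphism onto a closed subvariety
\cite[Lecture 14]{H}. This proves (i), and (ii) follows from Step 2.
\hfill$\square$

\section{Two Consequences}\label{consequences}

\subsection{Rational solutions of the Miura difference equation}
The discrete Miura oper which \cite{MV4} attaches to $\bs y$ defines the
equation
\begin{equation}\label{miura}
Y(x+h)=\prod_jy_j(x+h)^{-H_j}\ e^{R_1(x)F_1}\cdots e^{R_r(x)F_r}\
\prod_jy_j(x)^{H_j}\ Y(x).
\end{equation}

\begin{corollary}
For a Bethe tuple $\bs y$, equation \eqref{miura} has a rational $G$-valued
solution. In any finite-dimensional representation, its matrix entries are
polynomials in $y_1^{-1},\dots,y_r^{-1}$ and in coordinates of tuples of the
population $P$.
\end{corollary}

\begin{proof}
The stabilizer of $(v_1,\dots,v_r)$ in $G$ is $N_+$, and orbits of unipotent
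groups in affine varieties are closed \cite{S}. So the orbit map of this vector
is a closed embedding of $N_-$ into $V_1\oplus\dots\oplus V_r$. The rational
function $(\Psi_1/y_1,\dots,\Psi_r/y_r)$ takes the Zariski dense set $\Gamma$
into this orbit. Hence $u$ extends to a rational $N_-$-valued solution of
\eqref{recursion}, and the entries of $u^{-1}$ are polynomials in the
coordinates of the vectors $\Psi_i/y_i$. In a basis of $V_i^*$ consisting of
covectors $v_i^*g$, these coordinates are the ratios $y_i^g/y_i$. The function
$Y(x)=\prod_jy_j(x)^{-H_j}\,u(x)^{-1}$ solves \eqref{miura}.
\end{proof}

\subsection{Components of the set of Bethe solutions}

\begin{proposition}\label{finite}
For fixed initial data, only finitely many populations have a given dominant
weight $\la$.
\end{proposition}

\begin{proof}
Let $Z$ be the union of these populations. Its tuples have weights $w\cdot\la$,
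so $Z\subset\bP(E)^r$, where $E$ is the space of polynomials of degree at most
some $d$. Let $\bar Z$ be the Zariski closure of $Z$.

We first take limits of planes, as in \cite{MV2}. Consider the pairs
$(\bs y,U)\in\bar Z\times\operatorname{Gr}(2,E)$ such that $y_i\in U$,
$\Wr(U,U)\subset\C Q_i[\bs y]$, and replacing $y_i$ by any non-zero element of
$U$ gives a point of $\bar Z$. These conditions are closed. So the projection
of this set to $\bar Z$ is closed. It contains $Z$, hence equals $\bar Z$. Thus
every tuple of $\bar Z$ is fertile in all directions, and its reproduction
lines lie in $\bar Z$. By Lemma \ref{degrees}, the set of weights of tuples of
$\bar Z$ is stable under the shifted action of $W$.

Write $\mu\ge\nu$ if $\mu-\nu$ is a non-negative combination of simple roots.
The condition $\wt\bs y\ge\nu$ bounds the degrees from above, so it is closed.
In particular, the inequality $\wt\bs y\ge w_0\cdot\la$ extends from $Z$ to
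$\bar Z$, and the set $M=\{\bs y\in\bar Z\ |\ \wt\bs y\ge\la\}$ is projective.

Let $\mu$ be the weight of a tuple of $M$. Since $\mu\ge\la$, we have
$w_0\cdot\mu\le w_0\cdot\la$. Since $w_0\cdot\mu$ is the weight of a tuple of
$\bar Z$, the opposite inequality holds too. So $\mu=\la$. Therefore the
projective set $M$ lies in the affine space of monic tuples of weight $\la$,
and it is finite. The populations in question are disjoint, and each of them
meets $M$.
\end{proof}

\begin{corollary}
Let $\la$ be a dominant integral weight and $w\in W$. Let $K$ be a connected
component of the set of Bethe solutions of weight $w\cdot\la$. Then the closure
in $\C[x]^r$ of the set of monic tuples representing points of $K$ is
isomorphic to $\C^{l(w)}$.
\end{corollary}

\begin{proof}
Let $\mathcal A$ be the affine space of monic tuples of weight $w\cdot\la$, and
let $\mathcal B\subset\mathcal A$ be the set of Bethe tuples. A shifted orbit
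of $W$ contains at most one dominant weight. So each tuple of $\mathcal B$
originates a population $P$ with dominant weight $\la$. By Theorem \ref{main}
and Proposition \ref{finite}, $\mathcal B$ is covered by finitely many disjoint
closed subvarieties $P_w=P\cap\mathcal A\cong\C^{l(w)}$.

By Lemma \ref{reproduction}(i), $\mathcal B\cap P_w$ is the set of generic
tuples of $P_w$. This set is Zariski open in $P_w$, so it is either empty or
connected and dense. The non-empty sets $\mathcal B\cap P_w$ are therefore the
connected components of $\mathcal B$. The polynomials of a Bethe tuple have
simple roots, so the Bethe solutions form a finite unramified covering of
$\mathcal B$. Hence $K$ maps onto one of the sets $\mathcal B\cap P_w$, whose
closure is $P_w$.
\end{proof}

\end{document}
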